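\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\topo}{\operatorname{top}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Positive Definiteness and the Sofic Entropy of Haar Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a sofic group act by automorphisms on a compact metrizable group $X$. Hayes proved that the topological entropy equals the entropy of Haar measure, and likewise for the entropies of quotient groups in the presence of $X$, whenever Haar measure is a local and doubly empirical limit. We give a short, self-contained proof. It rests on the fact that the squared norm of a Weyl sum is a positive definite function on the group $X^d$. The proof covers quotients by subgroups that are not normal, and it also yields the corresponding equality for Austin's model-measure entropy.
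\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We compare two entropies attached to an action of a sofic group on a compact group. Bowen \cite{Bow} introduced entropy for measure-preserving actions of sofic groups. Kerr and Li \cite{KL} extended his definition and supplied its topological counterpart. Both invariants depend on a sofic approximation $\sigma_i\colon G\to S_{d_i}$, and both count \emph{microstates}, which are almost equivariant maps from $\{1,\dots,d_i\}$ to the space being acted on. Topological entropy counts all of them, while measure entropy counts those that are almost equidistributed for the given measure.

Suppose that $G$ acts by automorphisms on a compact metrizable group $X$, with Haar probability measure $m_X$. For amenable $G$, the topological entropy and the entropy of $m_X$ are equal \cite{Berg,Den}. For nonamenable $G$ some hypothesis is needed, since the second can be $-\infty$ and the first cannot. The early equalities, for actions presented by elements of the group ring or by matrices over it, came from calculating each side \cite{KL,BowExp,BL,HayFK}. Gaboriau and Seward \cite{GS} then gave a direct argument for profinite $X$ with dense homoclinic group.

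Hayes \cite{Hay} brought these cases under one hypothesis: some sequence $\mu_i\in\Prob(X^{d_i})$ converges to $m_X$ \emph{locally and doubly empirically}, written $\mu_i\to^{lde}m_X$. This notion is due to Austin \cite{Aus}, who called it doubly quenched convergence. Its main requirement is that two independent samples from $\mu_i$ form, with high probability, a microstate for $m_X\otimes m_X$. Hayes's conclusion concerns the entropy of $X/Y$ \emph{in the presence of} $X$, for which one counts the images in $X/Y$ of microstates for $X$. Our purpose is to give a simpler proof of his theorem, in the following form.

\begin{thm}\label{T:main}
Let $G$ be a countable group with a sofic approximation $\sigma_i\colon G\to S_{d_i}$, acting by continuous automorphisms on a compact metrizable group $X$. Assume that some sequence $\mu_i\in\Prob(X^{d_i})$ satisfies $\mu_i\to^{lde}m_X$. Then every closed $G$-invariant subgroup $Y\subseteq X$ satisfies
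\[
h_{(\sigma_i)_i,\topo}(X/Y:X,G)=h_{(\sigma_i)_i,m_X}(X/Y:X,G).
\]
The case $Y=\{1\}$ reads $h_{(\sigma_i)_i,\topo}(X,G)=h_{(\sigma_i)_i,m_X}(X,G)$.
\end{thm}

For normal $Y$ this is \cite[Theorem 1.1]{Hay}. Examples satisfying the hypothesis are listed in \cite[Proposition 1.2]{Hay}. The later papers \cite{Alp,HayLW,HayMM} give further ways to verify the hypothesis, and then quote the theorem. Our method also proves the second main result of Hayes's paper, \cite[Theorem 1.3]{Hay}, which adds Austin's model-measure entropy $h^{lde}$ to the comparison.

\begin{thm}\label{T:model}
Let $G$, $(\sigma_i)_i$ and $X$ be as above. Assume either that some sequence satisfies $\mu_i\to^{lde}m_X$, or that $G\actson(X,m_X)$ is ergodic and some sequence satisfies $\mu_i\to^{lw^*}m_X$. Then
\[
h^{lde}_{(\sigma_i)_i,m_X}(X,G)=h_{(\sigma_i)_i,m_X}(X,G)=h_{(\sigma_i)_i,\topo}(X,G).
\]
\end{thm}

Here is the idea. For a unitary representation $\pi$ of $X$ and $\phi\in X^d$, let $D_\pi(\phi)$ be the squared norm of the Weyl sum $\frac1d\sum_j\pi(\phi(j))$. Then $\phi$ is almost equidistributed when $D_\pi(\phi)$ is small for enough nontrivial irreducible $\pi$. The function $D_\pi$ is positive definite on the group $X^d$, so the Cauchy--Schwarz inequality gives
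\[
\int D_\pi(\alpha\psi)\,d\mu(\alpha)\le\left(\iint D_\pi(\alpha\beta^{-1})\,d\mu(\alpha)\,d\mu(\beta)\right)^{1/2}
\]
for every probability measure $\mu$ on $X^d$ and every $\psi\in X^d$. The right side does not involve $\psi$, and for $\mu=\mu_i$ it tends to zero by hypothesis. Hence a random translation equidistributes any given microstate. Translations are isometries, so the two counts agree.

The plan of translating a separated set by a random microstate, and the averaging step that concludes it, are those of \cite{Hay}, where they are traced to Berg \cite{Berg}. What changes is the proof that the translates are equidistributed. In \cite{Hay} this has three stages:
\begin{enumerate}
\item microstates and convergence of measures are transferred to the shift space $X^G$ \cite[Lemmas 2.7 and 2.8]{Hay};
\item Austin's product theorem \cite[Theorem A]{Aus} is invoked to produce microstates for $\nu\otimes m_X$, for each invariant measure $\nu$;
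\item a compactness argument by contradiction chooses $\nu$ and pushes these microstates forward under multiplication \cite[Lemma 3.2]{Hay}.
\end{enumerate}
The inequality above, together with the Peter--Weyl theorem, replaces all three stages. It holds for each fixed $d$, and neither the action nor the sofic approximation appears in it. The idea of controlling a correlation with a fixed object by correlations between two independent samples is also behind Austin's proof of his theorem; see the Hilbert space inequality \cite[Lemma 5.12]{Aus}. Positive definiteness lets us apply that idea to the group product itself, so no product system or limiting measure is needed.

Section \ref{S:conv} contains the definitions and extracts the two consequences of the hypothesis that we use. Section \ref{S:equality} proves Theorem \ref{T:main}. Section \ref{S:model} proves Theorem \ref{T:model}, and is not needed for the main theorem.

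\section{Microstates and Local and Doubly Empirical Convergence}\label{S:conv}

Write $u_A$ for the uniform measure on a finite set $A$, and $u_d$ when $A=\{1,\dots,d\}$. Throughout, $G$ is a countable group with a fixed \emph{sofic approximation} $\sigma_i\colon G\to S_{d_i}$. This means that $\sigma_i(gh)$ and $\sigma_i(g)\sigma_i(h)$ agree on a set whose $u_{d_i}$-measure tends to $1$, and that for $g\ne e$ the proportion of points fixed by $\sigma_i(g)$ tends to $0$.

Let $G$ act by homeomorphisms on a compact metric space $(Z,\rho)$, preserving $\zeta\in\Prob(Z)$. For $\phi,\psi\in Z^d$ and a scalar- or matrix-valued function $f$ on $Z$, put
\[
\rho_2(\phi,\psi)=\Big(\frac1d\sum_{j=1}^d\rho(\phi(j),\psi(j))^2\Big)^{1/2},
\qquad
f[\phi]=\frac1d\sum_{j=1}^d f(\phi(j)).
\]
For finite sets $F\subseteq G$ and $L\subseteq C(Z)$ and for $\delta>0$, the spaces of topological and of measure-theoretic microstates are
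\begin{align*}
\Map(\rho,F,\delta,\sigma_i)&=\{\phi\in Z^{d_i}:\rho_2(g\phi,\phi\circ\sigma_i(g))<\delta\text{ for all }g\in F\},\\
\Map_\zeta(\rho,F,L,\delta,\sigma_i)&=\Big\{\phi\in\Map(\rho,F,\delta,\sigma_i):\Big|f[\phi]-\int f\,d\zeta\Big|<\delta\text{ for all }f\in L\Big\}.
\end{align*}

\begin{defn}\label{D:conv}
Consider the following conditions on a sequence $\mu_i\in\Prob(Z^{d_i})$, required for all finite $F\subseteq G$, all $\delta>0$ and all $f\in C(Z)$:
\begin{gather}
\mu_i(\Map(\rho,F,\delta,\sigma_i))\to1,\tag{T}\\
\frac1{d_i}\sum_{j=1}^{d_i}\Big|\int f(\phi(j))\,d\mu_i(\phi)-\int f\,d\zeta\Big|\to0,\tag{L}\\
\int\Big|f[\phi]-\int f\,d\zeta\Big|\,d\mu_i(\phi)\to0.\tag{E}
\end{gather}
We write $\mu_i\to^{lw^*}\zeta$ if (T) and (L) hold, and $\mu_i\to^{le}\zeta$ if all three hold. We write $\mu_i\to^{lde}\zeta$ if $\mu_i\otimes\mu_i\to^{le}\zeta\otimes\zeta$ for the diagonal action on $Z\times Z$.
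\end{defn}

The quantities averaged in (L) and (E) are bounded, so convergence in mean is the same as the convergence in probability used in \cite[Definition 2.4]{Hay}. Condition (T) is part of local weak$^*$ convergence in Austin's setting of shift spaces; without it the measures $\zeta^{\otimes d_i}$ would always qualify.

The choice of $\rho$ is immaterial. Indeed, let $\rho,\rho'$ be continuous pseudometrics with $\rho'$ \emph{dynamically generating}, meaning that $\sup_g\rho'(gx,gy)>0$ for $x\neq y$. Given $F$ and $\delta$, there are $F'$ and $\delta'$ with $\Map(\rho',F',\delta',\sigma_i)\subseteq\Map(\rho,F,\delta,\sigma_i)$ for all large $i$ \cite[Lemma 2.3]{KLind}.

From now on $G$ acts by continuous automorphisms on a compact metrizable group $X$, and $\rho$ is a compatible bi-invariant metric on $X$. On $X\times X$ we use the $\ell^2$-sum of two copies of $\rho$. Under pointwise multiplication $X^d$ is a group, and $\rho_2$ is a bi-invariant metric on it. Thus inversion is an isometry and $\rho_2(\alpha\psi,\alpha'\psi')\le\rho_2(\alpha,\alpha')+\rho_2(\psi,\psi')$. Since $\phi\mapsto g\phi$ and $\phi\mapsto\phi\circ\sigma_i(g)$ are homomorphisms, we get
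\begin{equation}\label{E:product}
\alpha,\psi\in\Map(\rho,F,\delta/2,\sigma_i)\quad\Longrightarrow\quad\alpha\psi,\ \alpha\psi^{-1}\in\Map(\rho,F,\delta,\sigma_i).
\end{equation}

A \emph{representation} is a continuous homomorphism $\pi\colon X\to U(n)$. We use the Peter--Weyl theorem in this form \cite[Section 5.2]{Fol}: the constants and the matrix entries of the nontrivial irreducible representations span a dense subspace of $C(X)$, and those entries have Haar integral zero. On $M_n(\C)$ put $\tau=\frac1n\Tr$ and $\|A\|_2^2=\tau(A^*A)$. For $\phi\in X^d$ define
\[
D_\pi(\phi)=\big\|\pi[\phi]\big\|_2^2\in[0,1].
\]

\begin{lem}\label{L:hyp}
If $\mu_i\to^{lde}m_X$, then $(\mu_i)_i$ satisfies \textup{(T)}, and
\begin{equation}
\iint D_\pi(\alpha\beta^{-1})\,d\mu_i(\alpha)\,d\mu_i(\beta)\to0\quad\text{for every nontrivial irreducible }\pi.\tag{D}
\end{equation}
\end{lem}

\begin{proof}
The first coordinate of a topological microstate for $X\times X$ is one for $X$, with the same $F$ and $\delta$. This gives (T). For (D), apply condition (E) for $\mu_i\otimes\mu_i$ to the entries of $(x,y)\mapsto\pi(xy^{-1})$, which are bounded by $1$ and have integral zero.
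\end{proof}

\section{Equality of the Two Entropies in the Presence}\label{S:equality}

We begin with the inequality announced in the introduction.

\begin{lem}\label{L:key}
For every representation $\pi\colon X\to U(n)$, every $\mu\in\Prob(X^d)$ and every $\psi\in X^d$,
\[
\int D_\pi(\alpha\psi)\,d\mu(\alpha)\le\left(\iint D_\pi(\alpha\beta^{-1})\,d\mu(\alpha)\,d\mu(\beta)\right)^{1/2}.
\]
\end{lem}

\begin{proof}
Give the space of functions $\{1,\dots,d\}^2\to M_n(\C)$ the inner product $\ip{\xi,\xi'}=d^{-2}\sum_{j,k}\tau(\xi'(j,k)^*\xi(j,k))$. Each $\alpha\in X^d$ determines a unit vector
\[
\xi_\alpha(j,k)=\pi\big(\alpha(k)^{-1}\alpha(j)\big).
\]
If $\phi=\alpha\beta^{-1}$, then cyclicity of the trace gives
\begin{equation}\label{E:trace}
\tau\big(\pi(\phi(k))^*\pi(\phi(j))\big)
=\tau\Big(\pi\big(\beta(k)\alpha(k)^{-1}\alpha(j)\beta(j)^{-1}\big)\Big)
=\tau\big(\xi_\beta(j,k)^*\xi_\alpha(j,k)\big).
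\end{equation}
Averaging over $j$ and $k$, we obtain
\[
D_\pi(\alpha\beta^{-1})=\ip{\xi_\alpha,\xi_\beta}.
\]
With $\xi=\int\xi_\alpha\,d\mu(\alpha)$, the left side of the asserted inequality is therefore $\ip{\xi,\xi_{\psi^{-1}}}$, and the right side is $\|\xi\|$.
\end{proof}

\begin{lem}\label{L:equi}
If $(\mu_i)_i$ satisfies \textup{(D)}, then for every $f\in C(X)$,
\[
r_i(f):=\sup_{\psi\in X^{d_i}}\int\Big|f[\alpha\psi]-\int f\,dm_X\Big|\,d\mu_i(\alpha)\longrightarrow0.
\]
\end{lem}

\begin{proof}
Each $r_i$ is a seminorm with $r_i(f)\le2\|f\|_\infty$, so the functions with $r_i(f)\to0$ form a closed subspace of $C(X)$. It contains the constants. If $f$ is an entry of a nontrivial irreducible $\pi\colon X\to U(n)$, then $\int f\,dm_X=0$ and $|f[\phi]|^2\le nD_\pi(\phi)$, so $r_i(f)\to0$ by Lemma \ref{L:key} and (D). By the Peter--Weyl theorem the subspace is all of $C(X)$.
\end{proof}

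We next recall the entropies. Let $Y\subseteq X$ be a closed $G$-invariant subgroup, and put
\[
\rho^Y(x,x')=\min_{y\in Y}\rho(x,x'y).
\]
This pseudometric is invariant under left translations, and it induces a compatible metric on the coset space $X/Y$. For $A\subseteq X^d$, let $N^Y_\varepsilon(A)$ be the largest size of a subset of $A$ whose distinct points are at $\rho^Y_2$-distance more than $\varepsilon$. Equivalently, it is the largest size of an $\varepsilon$-separated subset of the image of $A$ in $(X/Y)^d$. It is finite by compactness.

\begin{defn}[{\cite[Definition 9.3]{LL}, \cite[Definition 2.7]{HayMix}}]
The topological and measure-theoretic entropies of $X/Y$ in the presence of $X$ are
\begin{align*}
h_{(\sigma_i)_i,\topo}(X/Y:X,G)&=\sup_{\varepsilon>0}\,\inf_{F,\delta}\,\limsup_{i\to\infty}\frac1{d_i}\log N^Y_\varepsilon\big(\Map(\rho,F,\delta,\sigma_i)\big),\\
h_{(\sigma_i)_i,m_X}(X/Y:X,G)&=\sup_{\varepsilon>0}\,\inf_{F,L,\delta}\,\limsup_{i\to\infty}\frac1{d_i}\log N^Y_\varepsilon\big(\Map_{m_X}(\rho,F,L,\delta,\sigma_i)\big).
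\end{align*}
For $Y=\{1\}$ these are $h_{(\sigma_i)_i,\topo}(X,G)$ and $h_{(\sigma_i)_i,m_X}(X,G)$.
\end{defn}

The cited definitions allow any dynamically generating continuous pseudometrics on $X$ and $X/Y$, and all choices give the same values. As in \cite{Hay}, we have chosen invariant metrics.

\begin{proof}[Proof of Theorem \ref{T:main}]
The measure-theoretic entropy is at most the topological one, by inclusion of the microstate spaces. For the converse, fix $F,L,\delta,\varepsilon$ and abbreviate
\[
T_i=\Map(\rho,F,\delta/2,\sigma_i),\qquad M_i=\Map_{m_X}(\rho,F,L,\delta,\sigma_i).
\]
By \eqref{E:product} and Markov's inequality, every $\psi\in T_i$ satisfies
\[
\mu_i(\{\alpha:\alpha\psi\notin M_i\})\le\eta_i:=\mu_i(X^{d_i}\setminus T_i)+\frac1\delta\sum_{f\in L}r_i(f),
\]
and $\eta_i\to0$ by Lemmas \ref{L:hyp} and \ref{L:equi}.

Choose $A\subseteq T_i$ that is $\varepsilon$-separated for $\rho^Y_2$ and has $|A|=N^Y_\varepsilon(T_i)$. Left translations preserve $\rho^Y_2$, so each set $\alpha A$ is also $\varepsilon$-separated. Hence
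\[
N^Y_\varepsilon(M_i)\ \ge\ \int|\alpha A\cap M_i|\,d\mu_i(\alpha)\ =\ \sum_{\psi\in A}\mu_i(\{\alpha:\alpha\psi\in M_i\})\ \ge\ (1-\eta_i)\,N^Y_\varepsilon(T_i).
\]
Apply $\limsup_i\frac1{d_i}\log$, then take the infimum over $F,L,\delta$ and the supremum over $\varepsilon$.
\end{proof}

Only (T) and (D) were used in this proof.

\section{Equality with Model-Measure Entropy}\label{S:model}

For $\lambda\in\Prob(X^d)$, let $S_{\varepsilon,\delta}(\lambda)$ be the least number of open $\rho_2$-balls of radius $\varepsilon$ whose union has $\lambda$-measure at least $1-\delta$. Austin's invariant \cite[Section 6]{Aus}, in the formulation of \cite[Definition 2.10]{Hay}, is
\[
h^{lde}_{(\sigma_i)_i,m_X}(X,G)=\sup\ \limsup_{k\to\infty}\frac1{d_{i_k}}\log S_{\varepsilon,\delta}(\lambda_k).
\]
The supremum is over $\varepsilon>0$, $\delta\in(0,1)$, subsequences $(i_k)_k$, and measures $\lambda_k\in\Prob(X^{d_{i_k}})$ with $\lambda_k\to^{lde}m_X$ along $(\sigma_{i_k})_k$.

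We first show that the ergodic hypothesis of Theorem \ref{T:model} also gives (D). This is the standard extreme point argument (compare \cite[Corollary 5.7]{Aus}). Applying it to $\alpha\beta^{-1}$, and not to the pair $(\alpha,\beta)$, avoids the passage from ergodicity to weak mixing made in \cite{Hay}.

\begin{lem}\label{L:ergodic}
If $G\actson(X,m_X)$ is ergodic and $\mu_i\to^{lw^*}m_X$, then $(\mu_i)_i$ satisfies \textup{(D)}.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ be independent with law $\mu_i$, and put $\theta=\alpha\beta^{-1}$. The laws of $\theta$ satisfy (T) by \eqref{E:product}. Let $P_i\in\Prob(\Prob(X))$ be the law of $\theta_*u_{d_i}$, and let $P$ be a weak$^*$ limit point of $(P_i)_i$.

For $g\in G$ and $f\in C(X)$, condition (T) and uniform continuity show that
\[
f[g\theta]-f[\theta]=f[g\theta]-f[\theta\circ\sigma_i(g)]\to0
\]
in probability. Since $G$ is countable and $C(X)$ is separable, $P$ is concentrated on $G$-invariant measures.

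For a nontrivial irreducible $\pi$, put $B_{i,j}=\int\pi(\alpha(j))\,d\mu_i(\alpha)$. The expectation of $\pi[\theta]$ is $\frac1{d_i}\sum_jB_{i,j}B_{i,j}^*$, which tends to zero by (L). So the barycenter of $P$ is $m_X$, by the Peter--Weyl theorem. An ergodic measure is an extreme point of the set of invariant probability measures, and an extreme point of a compact convex set is the barycenter only of its own point mass \cite[Proposition 1.4]{Phe}. Thus $P=\delta_{m_X}$, and so $P_i\to\delta_{m_X}$. Integrating the continuous function $\nu\mapsto\|\int\pi\,d\nu\|_2^2$ against $P_i$ gives (D).
\end{proof}

The next lemma plays the role of \cite[Lemma 3.7]{Hay}. Here $\mu_i*\nu_i$ is the law of $\alpha\psi$, where $\alpha$ and $\psi$ are independent with laws $\mu_i$ and $\nu_i$.

\begin{lem}\label{L:convolve}
If $(\mu_i)_i$ satisfies \textup{(T)} and \textup{(D)}, and $(\nu_i)_i$ satisfies \textup{(T)}, then $\mu_i*\nu_i\to^{lde}m_X$.
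\end{lem}

\begin{proof}
Put $\lambda_i=\mu_i*\nu_i$. Condition (T) holds for $\lambda_i$ by \eqref{E:product}, and hence for $\lambda_i\otimes\lambda_i$.

For (L) and (E) we insert weights into Lemma \ref{L:key}, keeping the notation of its proof. Let $w\in\C^d$ have all $|w_j|\le1$. The vector $\xi'(j,k)=\overline{w_j}w_k\,\xi_{\psi^{-1}}(j,k)$ has norm at most $1$, so \eqref{E:trace} gives
\begin{equation}\label{E:weighted}
\int\Big\|\frac1d\sum_jw_j\,\pi(\alpha(j)\psi(j))\Big\|_2^2\,d\mu(\alpha)=\ip{\xi,\xi'}\le\|\xi\|=\left(\iint D_\pi(\alpha\beta^{-1})\,d\mu(\alpha)\,d\mu(\beta)\right)^{1/2}.
\end{equation}
For $H\in C(X\times X)$, write $H_0=H-\int H\,d(m_X\otimes m_X)$ and
\[
R_i(H)=\sup_{|w_j|\le1}\iint\Big|\frac1{d_i}\sum_jw_j\,H_0(\theta(j),\theta'(j))\Big|\,d\lambda_i(\theta)\,d\lambda_i(\theta').
\]
As in Lemma \ref{L:equi}, the functions with $R_i(H)\to0$ form a closed subspace containing the constants.

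Suppose $H(x,y)=f(x)f'(y)$, where $f$ is an entry of a nontrivial irreducible representation and $f'\in C(X)$ has $\|f'\|_\infty\le1$. Then $H_0=H$. Write $\theta=\alpha\psi$, fix $\psi$ and $\theta'$, and apply \eqref{E:weighted} with the weights $w_jf'(\theta'(j))$. The resulting bound does not depend on $w$, $\psi$ or $\theta'$, and it tends to zero by (D). So $R_i(H)\to0$, and the same holds with $x$ and $y$ exchanged. These functions and the constants span a dense subspace of $C(X\times X)$, so $R_i(H)\to0$ for every $H$.

Taking all $w_j=1$ gives (E) for $\lambda_i\otimes\lambda_i$. To get (L), put $c_j=\iint H_0(\theta(j),\theta'(j))\,d\lambda_i(\theta)\,d\lambda_i(\theta')$ and choose $w_j$ with $w_jc_j=|c_j|$. Then $\frac1{d_i}\sum_j|c_j|\le R_i(H)\to0$.
\end{proof}

Taking $\nu_i$ to be the point mass at the identity, we see that the converse of Lemma \ref{L:hyp} holds: $\mu_i\to^{lde}m_X$ if and only if $(\mu_i)_i$ satisfies (T) and (D).

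\begin{proof}[Proof of Theorem \ref{T:model}]
By Lemma \ref{L:hyp} or Lemma \ref{L:ergodic}, the sequence $(\mu_i)_i$ satisfies (T) and (D), and so does each of its subsequences.

If $\lambda_k\to^{lde}m_X$ along a subsequence, then for any fixed parameters the $\lambda_k$-measure of the space of microstates for $m_X$ tends to $1$. That space is covered by the open $\varepsilon$-balls centered on a maximal $\varepsilon/2$-separated subset of it. Therefore
\[
h^{lde}_{(\sigma_i)_i,m_X}(X,G)\le h_{(\sigma_i)_i,m_X}(X,G)\le h_{(\sigma_i)_i,\topo}(X,G).
\]

Now let $t<h_{(\sigma_i)_i,\topo}(X,G)$, and let $F_k$ be finite sets increasing to $G$. There are $\varepsilon>0$, indices $i_1<i_2<\cdots$, and $\varepsilon$-separated sets $A_k\subseteq\Map(\rho,F_k,1/k,\sigma_{i_k})$ with $|A_k|\ge e^{td_{i_k}}$. By Lemma \ref{L:convolve}, the measures $\lambda_k=\mu_{i_k}*u_{A_k}$ satisfy $\lambda_k\to^{lde}m_X$ along this subsequence. A ball of radius $\varepsilon/2$ contains at most one point of each translate $\alpha A_k$, so its $\lambda_k$-measure is at most $1/|A_k|$. It follows that
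\[
S_{\varepsilon/2,\delta}(\lambda_k)\ge(1-\delta)|A_k|\ge(1-\delta)e^{td_{i_k}}
\]
for every $\delta\in(0,1)$. Letting $k\to\infty$ and then $\delta\to0$ gives $h^{lde}_{(\sigma_i)_i,m_X}(X,G)\ge t$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp} A.~Alpeev, \emph{Weak containment and maximal sofic approximations}, arXiv:1706.01864.

\bibitem{Aus} T.~Austin, \emph{Additivity properties of sofic entropy and measures on model spaces}, Forum Math. Sigma \textbf{4} (2016), e25.

\bibitem{Berg} K.~R. Berg, \emph{Convolution of invariant measures, maximal entropy}, Math. Systems Theory \textbf{3} (1969), 146--150.

\bibitem{Bow} L.~Bowen, \emph{Measure conjugacy invariants for actions of countable sofic groups}, J. Amer. Math. Soc. \textbf{23} (2010), 217--245.

\bibitem{BowExp} L.~Bowen, \emph{Entropy for expansive algebraic actions of residually finite groups}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 703--718.

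\bibitem{BL} L.~Bowen and H.~Li, \emph{Harmonic models and spanning forests of residually finite groups}, J. Funct. Anal. \textbf{263} (2012), 1769--1808.

\bibitem{Den} C.~Deninger, \emph{Fuglede--Kadison determinants and entropy for actions of discrete amenable groups}, J. Amer. Math. Soc. \textbf{19} (2006), 737--758.

\bibitem{Fol} G.~B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, 1995.

\bibitem{GS} D.~Gaboriau and B.~Seward, \emph{Cost, $\ell^2$-Betti numbers and the sofic entropy of some algebraic actions}, J. Anal. Math. \textbf{139} (2019), 1--65.

\bibitem{HayFK} B.~Hayes, \emph{Fuglede--Kadison determinants and sofic entropy}, Geom. Funct. Anal. \textbf{26} (2016), 520--606.

\bibitem{HayMix} B.~Hayes, \emph{Mixing and spectral gap relative to Pinsker factors for sofic groups}, arXiv:1509.07839.

\bibitem{Hay} B.~Hayes, \emph{Local and doubly empirical convergence and the entropy of algebraic actions of sofic groups}, Ergodic Theory Dynam. Systems \textbf{39} (2019). Numbering refers to arXiv:1603.06450.

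\bibitem{HayLW} B.~Hayes, \emph{Local weak$^*$-convergence, algebraic actions, and a max-min principle}, arXiv:1809.06990.

\bibitem{HayMM} B.~Hayes, \emph{Max-min theorems for weak containment, square summable homoclinic points, and completely positive entropy}, arXiv:1902.06600.

\bibitem{KL} D.~Kerr and H.~Li, \emph{Entropy and the variational principle for actions of sofic groups}, Invent. Math. \textbf{186} (2011), 501--558.

\bibitem{KLind} D.~Kerr and H.~Li, \emph{Combinatorial independence and sofic entropy}, Commun. Math. Stat. \textbf{1} (2013), 213--257.

\bibitem{LL} H.~Li and B.~Liang, \emph{Sofic mean length}, Adv. Math. \textbf{353} (2019), 802--858.

\bibitem{Phe} R.~R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Math. 1757, Springer, 2001.

\end{thebibliography}

\end{document}
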